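\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\OO{\mathcal O}
\def\LL{\mathcal L}
\def\FF{\mathcal F}
\def\BB{\mathcal B}
\def\VV{\mathcal V}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fc{\mathfrak c}
\def\fd{\mathfrak d}
\def\ff{\mathfrak f}
\def\fp{\mathfrak p}
\def\dd{\,\mathrm d}
\def\e{\mathrm e}
\def\ee{\varepsilon}
\def\wt{\widetilde}
\def\wh{\widehat}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Prime elements in small boxes]{Gowers uniformity and linear patterns of prime elements in small boxes}
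\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be any number field and let $\theta>3/5$. We show that the von Mangoldt function of $K$, minus its Cram\'er model, has Gowers norms $O((\log X)^{-A})$ on every cube of side $X^\theta$ within distance $X$ of the origin. This gives the Hardy--Littlewood asymptotic formula for linear patterns of finite complexity among the prime elements of small boxes.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field of degree $n$ with ring of integers $\OO$. Fix an integral basis, which identifies $\OO$ with $\Z^n$ and $K_\R=K\otimes\R$ with $\R^n$, and put $|x|=\max_\sigma|\sigma x|$, where $\sigma$ runs over the $n$ embeddings of $K$ in $\mathbb C$. This paper is concerned with the sums
\begin{equation}\label{eq:sum}
\sum_{x\in B}\Lambda(x)\Phi(x),\qquad B=x_0+\{1,\dots,H\}^n,\quad x_0\in\OO,\quad |x_0|\le X.
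\end{equation}
Here $\Lambda(x)=\log\Nm\fp$ if $x$ generates a positive power of a prime ideal $\fp$ and $\Lambda(x)=0$ otherwise, and $\Phi$ is a polynomial phase $\e(P(x))=\exp(2\pi iP(x))$ or, more generally, a nilsequence. We wish to take $H=X^\theta$ with an exponent $\theta<1$ that depends neither on $K$ nor on the degree of $\Phi$.

For long boxes ($\theta=1$) the case $\Phi=1$ is Mitsui's prime number theorem~\cite{Mit56}, and linear phases occur in his work on the Goldbach problem in $K$~\cite{Mit60}. For $K=\Q$, estimates for general nilsequences led Green, Tao and Ziegler~\cite{GT10,GT12m,GTZ12} to the Gowers uniformity of the primes and to their theorem on linear equations in primes. Quantitative versions are due to Tao and Ter\"av\"ainen~\cite{TT} and to Leng~\cite{Leng}. Kai~\cite{Kai} has extended these results to all number fields.

For small boxes and $\Phi=1$, Coleman's zero density estimates allow $\theta>3/5$ for arbitrary $K$~\cite{Col92} and $\theta>7/12$ for imaginary quadratic $K$~\cite{Col90a}. Oscillating $\Phi$ have been studied for $K=\Q$. Zhan~\cite{Zha91} treated linear phases for $\theta>5/8$, Matom\"aki and Shao~\cite{MS} polynomial phases for $\theta>2/3$, and Matom\"aki, Shao, Tao and Ter\"av\"ainen~\cite{MSTT} nilsequences and Gowers norms for $\theta>5/8$. Recently Ter\"av\"ainen~\cite{Ter} proved quantitative Gowers norm bounds for $\theta>5/8$. Using the large value estimates of Guth and Maynard~\cite{GM}, Matom\"aki, Pandey, Pliego, Ter\"av\"ainen and Wang~\cite{MPPTW} reached $\theta>3/5$, with the bound $o(1)$ for the Gowers norms. For $K\ne\Q$ we know of no Gowers uniformity result with any $\theta<1$. We prove one for all $K$ and all $\theta>3/5$.

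Let $\kappa$ be the residue of $\zeta_K$ at $1$, put $z=\exp((\log X)^{1/5})$, and define the Cram\'er model by
\[
\Lambda^\sharp(x)=\frac1\kappa\prod_{p\le z}\Lambda_p(x),\qquad \Lambda_p(x)=\frac{p^n}{|(\OO/p\OO)^\times|}1_{(x,p)=\OO}.
\]
For real $f$, let $\|f\|_{U^k(B)}^{2^k}$ be the mean of $\prod_{\omega\in\{0,1\}^k}f(x+\omega\cdot\mathbf h)$ over those $(x,\mathbf h)\in\OO^{k+1}$ for which all the points $x+\omega\cdot\mathbf h$ lie in $B$.

\begin{theorem}\label{thm:main}
Fix a number field $K$, and fix $\theta>3/5$, $k\ge2$ and $A>0$. Let $X\ge3$ and $X^\theta\le H\le X$. Then for every cube $B$ as in~\eqref{eq:sum} we have
\[ \|\Lambda-\Lambda^\sharp\|_{U^k(B)}\ll(\log X)^{-A}. \]
\end{theorem}

In particular $\sum_{x\in B}(\Lambda-\Lambda^\sharp)(x)\e(P(x))\ll H^n(\log X)^{-A}$, uniformly over real polynomials $P$ of a given degree. The conjugates of $x_0$ may have very different sizes. The exponent equals the best one in the literature for $K=\Q$, and for $k\ge3$ and $\theta\le5/8$ the quantitative bound appears to be new in that case too. The implied constant is ineffective because we use Siegel's theorem.

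Theorem~\ref{thm:main} localises Kai's theorem on linear patterns to small boxes.

\begin{theorem}\label{thm:linear}
Fix $K$, $\theta>3/5$, $A>0$ and $t\ge2$. Let $\psi_1,\dots,\psi_t\colon\Z^d\to\OO$ be affine maps with fixed linear parts $\dot\psi_i$, such that $\dot\psi_i(\ker\dot\psi_j)$ has finite index in $\OO$ whenever $i\ne j$. Let $X\ge3$, $|\psi_i(0)|\le X$ and $X^\theta\le H\le X$, and let $\Omega\subset[-H,H]^d$ be convex. Then
\[
\sum_{y\in\Omega\cap\Z^d}\prod_{i=1}^t\Lambda(\psi_i(y))=\frac{\vol\Omega}{\kappa^t}\prod_p\beta_p+O\Big(\frac{H^d}{(\log X)^A}\Big),
\]
where $\beta_p$ is the mean of $\prod_i\Lambda_p(\psi_i(y))$ over $y\in(\Z/p\Z)^d$.
\end{theorem}

The hypothesis holds for polynomials of degree one over $\OO$ whose linear parts are pairwise independent over $K$. Here are two special cases.

\begin{corollary}\label{cor}
Fix $K$ and $3/5<\theta<1$.
\begin{enumerate}
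\item If $\nu\in\OO$ lies in no prime ideal of norm $2$ and $|\nu|$ is large, then $\nu=\pi_1+\pi_2+\pi_3$ with prime elements $\pi_i$ satisfying $|\pi_i-\nu/3|\le|\nu|^\theta$.
\item Fix distinct $v_1,\dots,v_t\in\OO$ and let $X$ be large. For all $a,b\in K_\R$ with $|a|,|b|\le X$ there are $a',b'\in\OO$ with $b'\ne0$ and $|a'-a|,|b'-b|\le X^\theta$ such that every $a'+b'v_i$ is prime.
\end{enumerate}
\end{corollary}

Constellations $a'+b'v_i$ of prime elements were first found by Tao~\cite{Tao06} in $\Z[i]$, and by Kai, Mimura, Munemasa, Seki and Yoshino~\cite{KMMSY} in general. Those papers even have $b'\in\Z$, a restriction that Theorem~\ref{thm:linear} does not cover when $n>1$.

Section~\ref{sec:overview} describes the argument and states the main propositions. The inverse theorems for type-I and type-II sums are proved in Section~\ref{sec:inverse}, and the estimates for Hecke characters in Section~\ref{sec:hecke}. We combine them in Section~\ref{sec:main} to obtain Theorem~\ref{thm:main}, and Section~\ref{sec:app} contains the applications.

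\section{Overview of proof}\label{sec:overview}

We argue by contradiction along a sequence $X\to\infty$. Everything not called fixed may depend on $X$, and we pass to subsequences freely. Put $\LL=\log X$. A quantity is \emph{tame} if it is at most $\exp((\log\LL)^{O(1)})$, and \emph{negligible} if it is eventually smaller than the reciprocal of any given tame quantity. Thus $1/z$ is negligible. We write $Y\lesssim Y'$ if $|Y|/Y'$ is tame, and $Y\approx Y'$ if also $Y'\lesssim Y$. A positive quantity that is not negligible is $\gtrsim1$ along a subsequence. Bounds asserted for many objects at once are uniform, and $c$ denotes a fixed positive constant, not always the same.

Products, exponentials and logarithms in $K_\R$ are taken in each embedding, and $\Nm$ is the absolute norm. By Dirichlet's unit theorem, any $x\ne0$ has an associate whose conjugates have any prescribed proportions in absolute value, up to bounded factors. Since distinct elements of a fractional ideal $\fc$ differ by an element of norm at least $\Nm\fc$, we have
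\begin{equation}\label{eq:count}
\#\{x\in\fc:|\sigma(x-x')|\le Y_\sigma\text{ for all }\sigma\}\ll1+\frac{\prod_\sigma Y_\sigma}{\Nm\fc}.
\end{equation}
The term $1$ can be dropped if $x'=0$ and $x=0$ is excluded. Here and below, side lengths such as $Y_\sigma$ are invariant under complex conjugation. Van der Corput's inequality $\tau(\fa)^{O(1)}\ll\sum_{\fd\mid\fa,\,\Nm\fd\le\Nm\fa^c}\tau(\fd)^{O(1)}$ holds for ideals, with the proof in~\cite{Lan89}. Together with~\eqref{eq:count} it gives
\begin{equation}\label{eq:div}
\sum_{x\in\OO\setminus0,\ |x-x'|\le Y}\tau(x)^{O(1)}\lesssim Y^n\qquad(X^c\le Y\le X^{O(1)},\ |x'|\le X^{O(1)}).
\end{equation}
A function on ideals is \emph{divisor-bounded} if it is $\lesssim\tau^{O(1)}$.

We sieve only by primes $p\le z$, so Brun's pure sieve is enough. Truncating M\"obius inversion at $\LL^{1/2}$ prime factors leaves moduli of norm $X^{o(1)}$. In any sifting problem of bounded dimension and level $X^c$, it creates an error of mean absolute value $O_A(z^{-A})$.

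\subsubsection*{The main estimate}
A \emph{window} of side $H$ and centre $x_0\in\OO$ is a function $w(x)=W((x-x_0)/H)$, where $W$ is smooth with bounded support and each of its derivatives is $O(1)$, and where
\[ H\gtrsim X^\theta,\qquad |x_0|\ll X,\qquad \eta_\sigma:=H/|\sigma x_0|\ll1/\LL. \]
A smooth partition of unity cuts a window into tamely many windows of side $H/Q$, for any tame $Q$. We regard $\eta=(\eta_\sigma)$ as an element of $K_\R$, fix a small $\ee\in(0,\theta-3/5)$, and put
\[ N=\Nm x_0,\qquad T=N/H^n=\prod_\sigma\eta_\sigma^{-1}\le N^{2/5-\ee}. \]

Coleman~\cite[Theorem 2]{Col90b} proved that a Hecke $L$-function of modulus $\ff$, with archimedean parameters and $\Im s$ bounded by a large $V$, has no zero with
\[ \Re s\ge1-c/\max\big(\log\Nm\ff,\ (\log V)^{2/3}(\log\log V)^{1/3}\big), \]
apart from a possible simple real zero of a real character (and its shifts under twisting by $\Nm^{iy}$). For tame moduli and $V\le X^{O(1)}$ this region contains
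\begin{equation}\label{eq:zfr}
\Re s\ge1-\LL^{-7/10}.
\end{equation}
By the Landau--Page theorem, at most one primitive quadratic character $\wt\chi$ with conductor of norm at most $z$ has a real zero $\beta$ in~\eqref{eq:zfr}. Following~\cite{TT,Kai} we put
\[ f(\fa)=\Lambda(\fa)-\Lambda^\sharp(\fa)\big(1-\wt\chi(\fa)\Nm\fa^{\beta-1}\big), \]
omitting the term with $\wt\chi$ unless $\wt\chi$ exists and has tame conductor.

Our terminology for nilmanifolds is that of~\cite{Leng}. A nilsequence $\Phi(x)=F(g(x)\Gamma)$ is \emph{tame} if $G/\Gamma$ has degree $O(1)$, dimension $(\log\LL)^{O(1)}$ and tame complexity, and $F$ has tame Lipschitz norm. If $G$ has step $s$, we say that $\Phi$ has \emph{frequency} $\xi$ if $F(ay)=\e(\xi(a))F(y)$ for all $a$ in the last term $G_{(s)}$ of the lower central series. All frequencies and horizontal characters below have tame size. A function $h$ \emph{correlates} with $\Phi$ if $|\sum_{x\in\OO}h(x)w(x)\Phi(x)|\gtrsim H^n$.

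\begin{proposition}\label{prop:main}
There is no window on which $f$ correlates with a tame nilsequence.
\end{proposition}

\subsubsection*{The decomposition}
Call a function on ideals \emph{smooth} if it has the form $W_1(\Nm\fa/M)$, where $W_1$ is real, supported in a fixed compact subset of $(0,\infty)$, and has each derivative $O(1)$. Apply Brun's sieve to $\Lambda^\sharp$. Apply Heath-Brown's identity~\cite{HB82} to $\Lambda$, with the M\"obius function smoothly truncated at norm $N^{\ee/3}$. After smooth dyadic subdivision, $f$ is on $w$ a combination of tamely many \emph{pieces} with tame coefficients, plus an error of negligible mean absolute value. A piece is a convolution
\[ h=f_1*\dots*f_J,\qquad 2\le J\ll1, \]
with $f_i$ divisor-bounded and supported on norms $\asymp M_i$, where $M_1\ge\dots\ge M_J\ge1$ and $\prod M_i=N$. In the pieces coming from $\Lambda$, each $f_i$ is smooth or is $\mu$ times a smooth function, the latter only if $M_i\le N^{\ee/2}$. In the other pieces $M_1=N^{1-o(1)}$ and $f_1$ is smooth, possibly twisted by $\wt\chi$. Each piece has one of the following types.
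\begin{itemize}
\item[(I)] $f_1$ is smooth, possibly twisted by $\wt\chi$, and $M_1\ge TN^{\ee/4}$.
\item[(I$_2$)] $f_1,f_2$ are smooth, $M_1M_2\ge N^{3/5}$ and $M_2\ge N^{1/5}$.
\item[(II$_a$)] $f_1,f_2$ are smooth, $N^{2/5}\le M_1M_2\le N^{3/5}$ and $M_1\le TN^{\ee/4}$.
\item[(II$_b$)] $M_1M_2<N^{2/5}$.
\end{itemize}
Indeed, if (II$_b$) fails then $f_1$ is not a M\"obius factor. If (I) fails too, then $M_1<TN^{\ee/4}$ and $M_2\ge N^{3\ee/4}$, so $f_2$ is smooth and (I$_2$) or (II$_a$) holds. We refer to the last two cases as type II. In both of them some product $M_1\cdots M_i$ lies in $[N^{2/5},N^{3/5}]$, since $M_2<N^{1/5}$ in case (II$_b$). The division into types I, I$_2$ and II follows~\cite{MSTT}.

\subsubsection*{The inverse theorems}
All polynomials have degree $O(1)$. We call a polynomial \emph{rational} if its coefficients are rational with a tame common denominator. It is \emph{major} on a box if it is the sum of a rational polynomial and one that varies by $\lesssim1$ on the box. Bounded dilation of the box does not affect this, and ``major on $w$'' refers to $|x-x_0|\le H$. A list of horizontal characters \emph{kills} $\xi$ if $\xi([\dots[a_1,a_2],\dots,a_s])=0$ for all $a_i$ in their common kernel.

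\begin{proposition}[Type-I and non-abelian type-II estimate]\label{prop:I}
Suppose that a piece $h$ correlates with a tame nilsequence $F(g(x)\Gamma)$ of step $s$ and frequency $\xi$. Suppose also that $h$ has type {\rm I} or {\rm I$_2$}, or that $s\ge2$. Then $\xi$ is killed by a list of $O(\dim G)$ horizontal characters $\lambda$ for which $\lambda\circ g$ is major on $w$. In particular, if a piece of type {\rm I} or {\rm I$_2$} correlates with $\e(P)$, then $P$ is major on $w$.
\end{proposition}

\begin{proposition}[Abelian type-II estimate]\label{prop:II}
Suppose that a piece of type {\rm II} correlates with $\e(P)$. Then $P=Z+P_0$, where $Z$ is rational, the non-constant coefficients of $P_0$ are $O(X^{O(1)})$, and $y\mapsto P_0(x_0\exp(\eta y))$ has second derivatives $\lesssim1$ on bounded subsets of $K_\R$.
\end{proposition}

Thus $\e(P_0)$ is locally a character of $K_\R^\times$. For $K=\Q$ this conclusion, that the phase resembles $x^{it}$, is due to Matom\"aki and Shao~\cite{MS}, as is the plan of finishing with Dirichlet polynomials. They derive it from a recurrence between the coefficients of $P$. In several variables we use instead the invariance of $P(lm)$ under $(l,m)\mapsto(\zeta l,m/\zeta)$.

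\subsubsection*{Hecke characters}
Let $q$ be a tame positive integer and $I_q$ the group of fractional ideals prime to $q$. Let $C_q$ be the quotient of $I_q\times K_\R^\times$ by the pairs $((x),x^{-1})$ with $x\in K^\times$, $x\equiv1\pmod q$. Its characters $\chi$ are the Hecke characters modulo $q$. Write $\chi_\infty$ for the restriction of $\chi$ to $K_\R^\times$, and define $t=t(\chi)\in K_\R$ by $\chi_\infty(\exp y)=\e(\Tr(ty))$. Give $C_q$ the Haar measure that is locally $\mathrm dy$, and let $\mathrm d\chi$ be the dual measure. For $h$ supported on norms $\asymp M$ put
\[ D_h(\chi)=\frac1M\sum_\fa h(\fa)\chi(\fa). \]
Let $\phi$ be smooth and supported near $0\in K_\R$, and put $\wh\phi(t)=\int\phi(y)\e(-\Tr(ty))\dd y$. For $x_1\in\OO$ prime to $q$, Fourier inversion on $C_q$ gives
\begin{equation}\label{eq:inv}
\sum_{x\equiv x_1\,(q)}h(x)\phi\Big(\log\frac x{x_1}\Big)=M\int\wh\phi(t)\,\overline{\chi((x_1))}\,D_h(\chi)\dd\chi.
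\end{equation}
Put $\FF(t_0)=\{\chi:|\eta(t-t_0)|\le1\}$ and $\FF^*=\{\chi:|\eta t|\le X^{\ee/16}\}$.

\begin{proposition}\label{prop:hecke}
Let $h$ be a piece and let $1/\Delta$ be negligible.
\begin{enumerate}
\item The integral of $|D_h|$ over $\FF^*\cap\{|t|\ge\Delta\}$ is negligible.
\item If $h$ has type {\rm II}, then $\int_{\FF(t_0)}|D_h|\dd\chi\lesssim1$ for all $t_0$. If also $|t_0|\le X^{O(1)}$, then the integral over $\FF(t_0)\cap\{|t|\ge\Delta\}$ is negligible.
\end{enumerate}
\end{proposition}

The hardest case is that of four smooth factors of length $N^{1/4}$ with $t_0$ large, for which~\cite{MPPTW} uses the Guth--Maynard estimate when $K=\Q$. We treat it by the geometry of numbers in Lemma~\ref{lem:quot}.

\section{Proof of Propositions~\ref{prop:I} and~\ref{prop:II}}\label{sec:inverse}

In our language, the main theorem of Leng~\cite{Leng} gives the following. For $\Phi=\e(P)$ it is Weyl's inequality, and says that $P$ is major.

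\begin{lemma}\label{lem:leng}
Let $F(g(\cdot)\Gamma)$ be a tame nilsequence on $\Z^{O(1)}$ with frequency $\xi$. Suppose that its mean over a box with all sides $\gg z$ is $\gtrsim1$ in modulus. Then $\xi$ is killed by at most $\dim G$ horizontal characters $\lambda$ for which $\lambda\circ g$ is major on the box.
\end{lemma}

The number of possible lists is tame. So when the lemma is applied many times on one nilmanifold, the same list occurs in a proportion $\gtrsim1$ of the applications.

\begin{lemma}\label{lem:vino}
Let $\delta$ and all $1/Y_i$ be negligible. Suppose that a real polynomial $P$ in $O(1)$ variables satisfies $\|P(y)\|\le\delta$ at a proportion $\gtrsim1$ of the integer points of $\prod_i[-Y_i,Y_i]$. Then there is a rational $Z$ such that the coefficient of $\prod y_i^{a_i}$ in $P-Z$ is $\lesssim\delta\prod Y_i^{-a_i}$.
\end{lemma}

\begin{proof}
In one variable this is~\cite[Lemma 4.5]{GT12}, the constant term being recovered by evaluating at one of the given points. In general, apply this in the last variable for a proportion $\gtrsim1$ of the values of the others. Pigeonhole the denominator, and apply induction to each coefficient.
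\end{proof}

\begin{lemma}\label{lem:curves}
Let $j\in\{1,2\}$, let $\fc_0,\dots,\fc_j$ be fixed fractional ideals, and let $Y_i\gg1$ satisfy $Y_0\cdots Y_j\approx H/z^j$. Suppose that for $\gtrsim(Y_0\cdots Y_j)^n$ tuples of nonzero $y_i\in\fc_i$ with $|y_i|\ll Y_i$ there is $x(r)\in\OO[r]$, of degree $j$ and with leading coefficient $y_0\cdots y_j$, such that $|x(r)-x_0|\ll H$ on $[0,z]$ and $P(x(r))$ is major on $[0,z]$. Then $P$ is major on $w$.
\end{lemma}

\begin{proof}
Let $P_k$ be the top homogeneous part of $P$, of degree $k\ge1$. The coefficient of $r^{jk}$ in $P(x(r))$ is $P_k(y_0\cdots y_j)$. Hence there is a tame $q$ with $\|qP_k(y_0\cdots y_j)\|\lesssim z^{-jk}$ for a proportion $\gtrsim1$ of the tuples. By pigeonholing, fix those $y_i$ for which $Y_i$ is tame, and let $y$ be their product. Apply Lemma~\ref{lem:vino} in the other variables, in each of which the polynomial is homogeneous of degree $k$. It shows that the polynomial is rational up to coefficients $\lesssim H^{-k}$. Set one of these variables equal to $x/y$ and the rest equal to $1$. As $y$ has tame height, $P_k(x)$ is rational up to coefficients $\lesssim H^{-k}$. So $P_k(x-x_0)$ is major on $w$ and along each of the curves. Subtract it from $P$ and use induction on $k$.
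\end{proof}

The curves will come from the following observation. Let $\BB$ be a symmetric convex body, and call a translate of $\BB$ a \emph{cell}. Suppose that a bounded weight $\omega$ is supported in a cell and changes by $O(\varrho)$ under translation by $\varrho\BB$, for all $\varrho\le1$. Let $\nu$ be the number of lattice points in the doubled cell, and let $|\Psi|\le1$. For every lattice vector $u\in(Qz)^{-1}\BB$, where $Q\ge1$, we have
\begin{equation}\label{eq:shift}
\sum_p\omega(p)\Psi(p)=\sum_p\omega(p)\mathop{\mathbb E}_{1\le r\le z}\Psi(p+ru)+O(\nu/Q).
\end{equation}
If the left side is $\gtrsim\nu$ and $Q$ is a sufficiently large tame number, then for \emph{every} such $u$ one of the inner means is $\gtrsim1$ in modulus.

We pass from ideals to elements using fixed representatives of the ideal classes. By pigeonholing we may assume that each variable lies in a single class. We also normalise $|\Phi|\le1$.

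\begin{proof}[Proof of Proposition~\ref{prop:I}]
We take the types in turn.

\subsubsection*{Type I}
Put $\alpha=f_2*\dots*f_J$ and $Y=(N/M_1)^{1/n}$. For each $\fa$ in the support of $\alpha$ choose one generator $a$ of $\fa\fc$ with all $|\sigma a|\asymp Y$, where $\fc$ is fixed. Write $x=am$ with $m\in\fc^{-1}$. Then $m$ runs over a cube of side $\asymp H/Y\ge X^c$. By the Cauchy--Schwarz inequality the sum over $m$ is $\gtrsim(H/Y)^n$ for $\gtrsim Y^n$ values of $a$. If $\wt\chi$ is present, restrict $m$ to a residue class of tame modulus, on which it is constant. Now~\eqref{eq:shift} gives $\gtrsim(H/z)^n$ pairs $(a,u)$ with $0<|u|\le H/(Yz)$ for which some sequence $r\mapsto\Phi(a(m+ru))$ has mean $\gtrsim1$. Lemmas~\ref{lem:leng} and~\ref{lem:curves} finish this case.

\subsubsection*{Type I$_2$}
As in~\cite{MSTT}, we use lines close to a hyperbola. Put $\alpha=f_3*\dots*f_J$ and
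\[ Y^n=N/(M_1M_2),\qquad U^n=M_1T^{-1/2},\qquad V^n=M_2T^{-1/2}. \]
Then $YUV=H$, both $U$ and $V$ exceed $X^c$, and $(UV)^n\ge T^{1/2}N^\ee$. Write $x=alm$, with $a,l,m$ in fixed fractional ideals whose product is $\OO$, and with $a$ chosen as before. Weight $l$ by a smooth partition of unity for the action of the units, supported where $|\sigma l|\asymp U\eta_\sigma^{-1/2}$. Then $|\sigma m|\asymp V\eta_\sigma^{-1/2}$.

Cut the range of $l$ smoothly into parts of width $O(U)$, centred at the $O(T^{1/2})$ points $l_0$ of a grid of spacing $U$, and put $m_0=x_0/(al_0)$. For given $a$ and $l_0$, the weight on $(l,m)$ is supported in the cell $(l_0,m_0)+\BB$, where
\[ \BB=\{(u,v):|u|\le CU,\ |v|\le CV,\ |l_0v+m_0u|\le CUV\} \]
and $C$ is a large constant. It satisfies the hypothesis of~\eqref{eq:shift}, and $alm=x_0+O(H)$ on the doubled cell. By~\eqref{eq:div}, the sum of $(1+|\alpha(a)|^2)\nu$ over all cells is $\lesssim H^n$. So by Cauchy--Schwarz there is a set of \emph{good} cells, with $\sum\nu\gtrsim H^n$, on each of which the weighted sum of $\Phi(alm)$ is $\gtrsim\nu$.

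Put $\varrho=1/(Qz)$ as in~\eqref{eq:shift}. An \emph{incidence} is a good cell together with a lattice vector $(u,v)\in\varrho\BB$. Covering the doubled cell by $O(\varrho^{-2n})$ translates of $\varrho\BB/2$ and taking differences, we see that each good cell has $\gg\varrho^{2n}\nu$ incidences. The total is therefore $\gtrsim(Y\cdot\varrho U\cdot\varrho V)^n$.

We claim that these give $\gtrsim(Y\cdot\varrho U\cdot\varrho V)^n$ distinct triples $(a,u,v)$ with $uv\ne0$. Fix $a$ and $u$, and put $d_\sigma=|\sigma u|/(\varrho U)+\eta_\sigma^{1/2}$. An incidence satisfies
\[ \big|\sigma\big(v+ux_0/(al_0^2)\big)\big|\ll\varrho V\eta_\sigma^{1/2}. \]
This gives $|\sigma v|\ll\varrho Vd_\sigma$, so by~\eqref{eq:count} there are $O((\varrho V)^n\prod d_\sigma)$ choices of $v\ne0$. Given $v$, it also confines $\sigma l_0$ to $O(1)$ discs of radius $O(U/d_\sigma)$, which leaves $O(\prod d_\sigma^{-1})$ cells. Thus $(a,u)$ belongs to $O((\varrho V)^n)$ incidences with $v\ne0$. Symmetrically, $(a,v)$ belongs to $O((\varrho U)^n)$ incidences with $u\ne0$. There are $O(Y^nT^{1/2})$ incidences with $u=v=0$. Hence, for a sufficiently large tame $Q'$, at most half of the incidences have $v=0$ or $\min_\sigma|\sigma u|<\varrho U/Q'$. Every remaining triple has all $d_\sigma\ge1/Q'$, and so occurs $\lesssim1$ times. This proves the claim.

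For each of these triples, \eqref{eq:shift} gives a curve $a(l+ru)(m+rv)$ along which $\Phi$ has mean $\gtrsim1$. We conclude by Lemma~\ref{lem:leng} and Lemma~\ref{lem:curves} with $j=2$.

\subsubsection*{Type II}
Write $h=\alpha'*\alpha''$ with lengths $M',M''\in[N^{2/5},N^{3/5}]$, and now put $U^n=M'/T$ and $V^n=M''/T$. Both exceed $N^\ee$, and $T(UV)^n=H^n$. Choose one generator for each ideal in the support of $\alpha'$, and a single unit $\gamma$, so as to write
\[ x=\gamma lm,\qquad l\in\fc,\quad m\in\fc^{-1},\qquad|\sigma l|\asymp U/\eta_\sigma,\quad|\sigma m|\asymp V/\eta_\sigma. \]
Then $|\sigma(\gamma m)|\asymp H/U$ and $|\sigma(\gamma l)|\asymp H/V$. Cover the range of $l$ by $O(T)$ disjoint cubes $I$ of side $U$. To the cube with centre $l_I$ attach a cube $I'$ of side $CV$ centred at $x_0/(\gamma l_I)$, with $C$ a large constant. The cells $I\times I'$ cover the support of $w(\gamma lm)$, and the cubes $I'$ have bounded overlap. On each cell $\gamma lm=x_0+O(H)$, and $x_0/(\gamma l)\in I'$ for all real $l\in I$.

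By~\eqref{eq:div} each cell contributes $\lesssim(UV)^n$, so $\gtrsim T$ \emph{good} cells contribute $\gtrsim(UV)^n$. On such a cell, separate the variables in $w(\gamma lm)$ by Fourier inversion in $\log(\gamma lm/x_0)$, at the cost of a bounded factor. Two applications of Cauchy--Schwarz, with~\eqref{eq:div}, then give
\begin{equation}\label{eq:box}
\mathop{\mathbb E}_{l,l'\in I}\ \mathop{\mathbb E}_{m,m'\in I'}\Phi(\gamma lm)\overline{\Phi(\gamma lm')\Phi(\gamma l'm)}\Phi(\gamma l'm')\gtrsim1.
\end{equation}
So far $s$ has been arbitrary.

For $s\ge2$ we follow Ter\"av\"ainen~\cite{Ter}. Apply Lemma~\ref{lem:leng} on $G^4$. It gives a list of characters $(\lambda_1,\dots,\lambda_4)$ that kills $(\xi,-\xi,-\xi,\xi)$, such that, with $P_i=\lambda_i\circ g$, the polynomial
\[ P_1(\gamma lm)+P_2(\gamma lm')+P_3(\gamma l'm)+P_4(\gamma l'm') \]
is major on $I^2\times I'^2$ for $\gtrsim T$ cells. Put $m'=m$ and fix $l'$. We find that $l\mapsto(P_1+P_2)(\gamma lm)$ is major on $I$ for every lattice point $m\in I'$, and there are $\gtrsim TV^n=(H/U)^n$ such $m$ in all. Apply Lemma~\ref{lem:curves} to the lines $\gamma m(l+ru)$ with $0<|u|\le U/z$. It shows that $P_1+P_2$ is major on $w$. By symmetry so is $P_1+P_3$.

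Let $a_1,\dots,a_s$ lie in the kernels of all the characters $\lambda_1+\lambda_2$ and $\lambda_1+\lambda_3$. Then $(a_1,a_1,1,1)$ and $(a_i,1,a_i,1)$, $2\le i\le s$, lie in the common kernel in $G^4$. Their iterated commutator is $([\dots[a_1,a_2],\dots,a_s],1,1,1)$. So the characters $\lambda_1+\lambda_2$ and $\lambda_1+\lambda_3$ kill $\xi$.
\end{proof}

For the abelian case we need a real-variable companion to Lemma~\ref{lem:vino}.

\begin{lemma}\label{lem:real}
Let $R(\zeta)$ be a real-valued Laurent polynomial of bounded degree in the conjugates of $\zeta\in K_\R^\times$, and let $\delta$ be negligible. Suppose that $\|R(\zeta)\|\le\delta$ on a subset of measure $\gtrsim1$ of a fixed compact subset of $K_\R^\times$. Then the non-constant coefficients of $R$ are $\lesssim\delta$.
\end{lemma}

\begin{proof}
Let $\Xi>0$ be the largest modulus of a non-constant coefficient. We may assume that the compact set is a cube. Some partial derivative $\partial R$ is a polynomial of norm $\asymp\Xi$ divided by a fixed power of $\Nm\zeta$. By Remez's inequality, $|\partial R|\ge\Xi/Q$ on at least half of the given set, with $Q$ tame. On each line in the direction of $\partial$, this inequality defines $O(1)$ intervals. On each of them $R$ is monotone and varies by $O(\Xi)$. So the set where also $\|R\|\le\delta$ has measure $\ll(1+\Xi)\delta Q/\Xi$. Since this is $\gtrsim1$, we get $\Xi\lesssim\delta$.
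\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:II}]
Keep the notation of the type II case and put $E(l,m)=P(\gamma lm)$. A derivative is \emph{mixed} of type $(a,b)$ if it has order $a\ge1$ in $l$ and order $b\ge1$ in $m$. Apply Weyl's inequality to~\eqref{eq:box} and fix $l',m'$. For each good cell we get a rational polynomial $Z_I$ such that
\begin{equation}\label{eq:mixed}
\text{mixed derivatives of $E-Z_I$ of type $(a,b)$ are $\lesssim U^{-a}V^{-b}$ on $I\times I'$.}
\end{equation}
We may assume that the $Z_I$ share a tame denominator. These facts persist if a rational polynomial is subtracted from $P$.

Fix a real point $(l_0,m_0)$ in a cell with $\gamma l_0m_0=x_0$, and let $E_{a,b}(u,v)$ be the part of $E(l_0+u,m_0+v)$ of bidegree $(a,b)$. Since $E(\zeta l,m/\zeta)=E(l,m)$, the corresponding part of the Taylor expansion at $(\zeta l_0,m_0/\zeta)$ is $E_{a,b}(u/\zeta,\zeta v)$. We show by downward induction on $a+b$ that, after subtracting a rational polynomial from $P$,
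\begin{equation}\label{eq:goal}
\text{the coefficients of $E_{a,b}$ are $\lesssim U^{-a}V^{-b}$}\qquad(a,b\ge1).
\end{equation}

This is trivial for $a+b>2\deg P$. Suppose that it holds for $a+b>j$. Every cell contains a point $(\zeta l_0,m_0/\zeta)$ with all $|\sigma\zeta|\asymp1$. Hence the mixed derivatives of $E$ of order greater than $j$ are negligible on every cell. By~\eqref{eq:mixed} the same holds for $Z_I$ on a good cell. At a lattice point these derivatives of $Z_I$ are rational with tame denominators, so they vanish there. Thus the mixed derivatives of $Z_I$ of order $j$ are rational constants.

Let $a+b=j$ and $\delta=U^{-a}V^{-b}$. We have shown that, for some tame $q$, each coefficient of $qE_{a,b}(u/\zeta,\zeta v)$ is within $\lesssim\delta$ of an integer whenever $\zeta l_0$ lies in a good cube $I$. These $\zeta$ form a set of measure $\gtrsim1$. By Lemma~\ref{lem:real}, each coefficient varies by $\lesssim\delta$ as $\zeta$ ranges over any fixed compact subset of $K_\R^\times$. So there is one rational $Z$ of bidegree $(a,b)$ such that $E_{a,b}(u/\zeta,\zeta v)-Z(u,v)$ has coefficients $\lesssim\delta$ for every fixed $\zeta$, including $\zeta=1$.

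For fixed $\zeta\in K^\times$, the polynomial $Z(u/\zeta,\zeta v)-Z(u,v)$ is therefore rational with negligible coefficients, so it vanishes for large $X$. These identities are linear conditions on a fixed finite-dimensional space, so finitely many of them imply all the others. Taking $\zeta=1/v$ gives $Z(u,v)=Z(uv,1)$. Now subtract from $P$ the polynomial $Z(x/\gamma,1)$, which is rational because $\gamma$ is a unit. This replaces $E$ by $E-Z$. It replaces $E_{a,b}$ by $E_{a,b}-Z$ and changes no other Taylor part of order at least $j$. Doing this for each $(a,b)$ with $a+b=j$ completes the induction.

Let $P_0$ be the final polynomial. Every non-constant monomial of $P_0(\gamma lm)$ involves both $l$ and $m$, so~\eqref{eq:goal} bounds the non-constant coefficients of $P_0$ by $X^{O(1)}$. Finally, differentiate
\[ P_0\big(x_0\exp(\eta(y+y'))\big)=E\big(l_0\exp(\eta y),m_0\exp(\eta y')\big) \]
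once in $y$ and once in $y'$. Since $|\eta l_0|\ll U$ and $|\eta m_0|\ll V$, the result is $\lesssim1$ by~\eqref{eq:goal}.
\end{proof}

\section{Proof of Proposition~\ref{prop:hecke}}\label{sec:hecke}

A \emph{family of size $T'$} is a set $\{\chi:|\sigma(t-t_0)|\le T_\sigma\text{ for all }\sigma\}$, where $T_\sigma\ge1$ and $\prod T_\sigma=T'\le X^{O(1)}$. The next lemma collects classical estimates; compare~\cite{Duk89,Col92}, and~\cite{Hux72} for part (3). We include the arguments because the $T_\sigma$ may be unequal.

\begin{lemma}\label{lem:classical}
Let $\FF$ be a family of size $T'$, and let $h$ be divisor-bounded and supported on norms $\asymp M\le X^{O(1)}$.
\begin{enumerate}
\item $\FF$ has measure $O(T')$, and $\int_\FF|D_h|^2\dd\chi\lesssim1+T'/M$.
\item Let $h$ be smooth or $\mu$ times a smooth function, let $M\ge X^c$, and let $1/\Delta$ be negligible. Then $D_h(\chi)$ is negligible for $\Delta\le|t|\le X^{O(1)}$.
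\item If $2\le p\le6$ and $M\ge T'^{4/(p+2)}X^c$, then for $\mathcal E\subset\FF$ we have
\[ \int_{\mathcal E}|D_h|^p\dd\chi\lesssim\sup_{\mathcal E}|D_h|^{p-2}+X^{-c/2}. \]
\item Let $t_0=0$ and let $h$ be smooth, possibly twisted by $\wt\chi$. Then $D_h=D_h'+O((1+|t|)^{-n-1})$ with $\int_\FF|D_h'|^4\dd\chi\ll X^{o(1)}T'/M^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Majorise $1_\FF$ by $T'\wh\phi(t-t_0)$, where $\wh\phi\ge0$ and $\phi$ is bounded and supported on $|\sigma y|\le c/T_\sigma$. Expand the square and use Fourier inversion on $C_q$. Only pairs $\fa=x\fb$ with $|\sigma x-1|\ll1/T_\sigma$ remain, each with weight $O(T')$. Since $x\in\fb^{-1}$, \eqref{eq:count} allows $O(1+M/T')$ ideals $\fa$ for each $\fb$. The bound for the measure is the case of a single ideal.

(2) Write $D_h$ as a Mellin integral of $L(s,\chi)^{\pm1}$ on $\Re s=1+1/\LL$. The part with $|\Im s|>|t|/2$ is $\lesssim1/\Delta$. For $|\Im s|\le|t|$ there is no pole and no zero in~\eqref{eq:zfr}. In half of that region the partial fraction expansion of $L'/L$ gives $\log L\ll\LL$, while $\log L\ll\log\LL$ for $\Re s\ge1+1/\LL$. By the three circles theorem, $\log L\ll\LL^{1/10}$ for $\Re s\ge1-c\LL^{-7/10}$. Move the contour to this line, making the horizontal segments as high as the following allows. If $|t|\ge z$, place them at height $|t|/2$, where the decay of the Mellin transform makes them negligible. If $|t|<z$, place them at height $z^2$ instead; a pole or exceptional zero crossed then lies at height $\gg\Delta$ and contributes $\lesssim1/\Delta$. The new vertical line contributes $O(\exp(-c\LL^{3/10}))$.

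(3) Let $\mathcal S$ be the set where $|D_h|\ge v$ in a family of size $T''$. Cauchy--Schwarz in $\fa$ gives
\[ v^2|\mathcal S|^2\lesssim\int_{\mathcal S}\int_{\mathcal S}|D_{h_0}(\chi\overline{\chi'})|\dd\chi\dd\chi'\lesssim|\mathcal S|+X^{o(1)}|\mathcal S|^2T''^{1/2}/M, \]
where $h_0$ is a smooth majorant of the support of $h$. For the second inequality we moved the Mellin integral to $\Re s=0$ and used the convexity bound; the first term comes from the pole. So $|\mathcal S|\lesssim v^{-2}$ if $T''\le X^{-o(1)}M^2v^4$. Subdivide $\FF$ into families of this size, or use the bound $O(T')$ if this size is less than $1$. Together with (1) this gives
\[ |\{\chi\in\FF:|D_h|\ge v\}|\lesssim v^{-2}+X^{o(1)}\min\Big(\frac{T'}{Mv^2},\frac{T'}{M^2v^6}\Big). \]
The minimum is at most $T'M^{-(p+2)/4}v^{-p}$. Now sum over dyadic $v$.

(4) Move the Mellin integral to $\Re s=1/2$. A pole contributes the stated error. It remains to bound the fourth moment of $L(1/2,\chi)$, or of $L(1/2,\chi\wt\chi)$, by $X^{o(1)}T'$ over a family of size $X^{o(1)}T'$ centred at $0$. The analytic conductors are $\ll X^{o(1)}T'$, and the Euler factors at $q$ cost a tame factor. By the approximate functional equation~\cite[Theorem 5.3]{IK04}, the value is bounded by $X^{o(1)}$ times an average of sums $|\sum a(\fa)\chi(\fa)\Nm\fa^{-1/2}|$ over $\Nm\fa\le X^{o(1)}T'^{1/2}$, with bounded coefficients independent of $\chi$. Apply (1) to the dyadic parts of their squares.
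\end{proof}

In the next lemma we replace a product of two variables by their quotient, which does not change the mean square. The advantage is that the pairs with a given approximate quotient contain long line segments.

\begin{lemma}\label{lem:quot}
For a piece of type {\rm II$_a$} and $X^{\ee/16}\ll|\eta t_0|\le X^{O(1)}$, the integral $\int_{\FF(t_0)}|D_{f_1}D_{f_2}|^2\dd\chi$ is negligible.
\end{lemma}

\begin{proof}
Put $Y_i=M_i^{1/n}$, $\VV=M_1M_2/T\ge N^\ee$ and $\varrho=\VV^{-1/(2n)}$. Split into ideal classes and residue classes, and use a smooth partition of unity for the units. This bounds $|D_{f_i}(\chi)|$ by a sum of tamely many terms $M_i^{-1}|\sum_lW_i(l/Y_i)\chi_\infty(l)|$. Here $l\in\OO$ runs over a residue class to a tame modulus $q'$, and $W_i$ is a real smooth weight supported in a fixed compact subset of $K_\R^\times$. Take one such term for each $i$. Choose a fixed smooth compactly supported $\phi$ with $|\wh\phi|\ge1$ on the unit ball, and for $\zeta\in K_\R^\times$ put
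\[ S(\zeta)=\sum_{l,m}W_1(l/Y_1)W_2(m/Y_2)\phi(y/\eta)\e(\Tr(t_0y)),\qquad y=\log\frac m{l\zeta}. \]
Then
\[ \int S(\zeta)\chi_\infty(\zeta)\dd^\times\zeta=T^{-1}\wh\phi(\eta(t-t_0))\sum_{l,m}W_1(l/Y_1)W_2(m/Y_2)\overline{\chi_\infty(l)}\chi_\infty(m). \]
The support of $S$ lies in a dilate of a fixed compact set, on which the map to $C_q$ is $O(1)$-to-one. By Plancherel's theorem on $C_q$, it is enough to show that $\VV^{-2}\int|S|^2\dd^\times\zeta$ is negligible.

\subsubsection*{The number of terms}
Consider the pairs $(l,m)\in\OO^2$ with all $|\sigma l|\asymp Y_1$ and $|\sigma m|\asymp Y_2$. Let $\nu(\zeta)$ count those with $|y/\eta|\ll1$, and let $\nu_G(\zeta)$ count those for which moreover the ideal $(l,m)$ has norm in $[G,2G)$. Two distinct ratios $m/l$ and $m'/l'$ of the latter kind have $\Nm(ml'-m'l)\ge G^2$, so $\nu_G(\zeta)$ involves $O(1+\VV/G^2)$ ratios. By~\eqref{eq:count} each ratio comes from $O(G)$ pairs, and there are $O(M_1M_2/G)$ pairs of this kind in all. Hence $\nu_G\ll G+\VV/G$ and $\int\nu_G\ll\VV/G$. Separating the dyadic $G\le\VV^{1/2}$ from the rest, we get
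\begin{equation}\label{eq:nu}
\nu\le O(\VV)+\nu',\qquad\int\nu'^2\dd^\times\zeta\lesssim\VV.
\end{equation}

\subsubsection*{Directions}
A \emph{direction} for $(l,m)$ is a nonzero $(u,v)\in(q'\OO)^2$ such that $a=u/l$ and $b=v/m$ satisfy
\[ |a|,\ |b|,\ |(b-a)/\eta|\le Cq'\varrho, \]
where $C$ is a large constant. By Minkowski's theorem, for each $\zeta$ there is a nonzero $(u,v)\in(q'\OO)^2$ with $|u|\ll q'\varrho Y_1$ and $|(v-\zeta u)/\eta|\ll q'\varrho Y_2$. This is a direction for every pair counted by $\nu(\zeta)$. Every direction has $u\ne0$, as otherwise $1\le\Nm v\lesssim\varrho^nM_2/T\le N^{-\ee/4}$. Likewise $v\ne0$.

Fix $\delta>0$ small in terms of $\ee$ and $n$. Call $(l,m)$ \emph{bad} if it has a direction for which some conjugate of $a$, $b$ or $(b-a)/\eta$ is smaller than $\varrho X^{-\delta}$ in modulus. By the divisor bound, a pair and a direction are determined up to $X^{o(1)}$ choices by $u$, $m$ and $vl-um=lm(b-a)$. By~\eqref{eq:count} these three have $\lesssim\varrho^nM_1$, $\ll M_2$ and $\lesssim\varrho^n\VV=\VV^{1/2}$ possible values, and the product of these bounds is $M_1M_2$. A small conjugate of $a$ or of $(b-a)/\eta$ saves $X^{-\delta}$ in the first or the third count. The case of $b$ is symmetric. So there are $\ll X^{-\delta+o(1)}M_1M_2$ bad pairs. If $\nu_{\rm bad}$ is their contribution to $\nu$, then~\eqref{eq:nu} gives
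\begin{equation}\label{eq:bad}
\int\nu_{\rm bad}^2\ll\VV\int\nu_{\rm bad}+\int\nu'^2\ll X^{-\delta+o(1)}\VV^2.
\end{equation}

\subsubsection*{Cancellation along a direction}
Put $R=\lfloor X^{-\delta}/\varrho\rfloor\ge X^{\ee/5}$. In $S(\zeta)$ replace $(l,m)$ by $(l+ru,m+rv)$, with the direction chosen for $\zeta$, and average over $r\in\{1,\dots,R\}^n\subset\OO$. The smooth weights change by $\lesssim X^{-\delta}$. Up to this error, each term is multiplied by
\begin{equation}\label{eq:line}
\mathop{\mathbb E}_r\e\big(\Tr\big(t_0\log(1+rb)-t_0\log(1+ra)\big)\big).
\end{equation}
We claim that~\eqref{eq:line} is negligible unless $(l,m)$ is bad. In view of~\eqref{eq:nu} and~\eqref{eq:bad}, this will prove the lemma.

Suppose that it is $\gtrsim1$ for a pair that is not bad. Since $|ra|,|rb|\lesssim X^{-\delta}$, we may replace the phase by its Taylor polynomial of a large fixed degree $j_0$. By Weyl's inequality this polynomial is major. Let $\omega$ belong to the integral basis, and put $c_j=\Tr(t_0\omega^j(b^j-a^j))$. For $1\le j\le j_0$ it follows that $c_j$ is within $\lesssim R^{-j}$ of a rational number with tame denominator. For $j_0<j\le j_0+2n$ we trivially have $c_j\ll R^{-j}$.

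The sequence $R^jc_j$ satisfies a linear recurrence whose $2n$ characteristic roots $R\sigma(\omega a)$ and $R\sigma(\omega b)$ have modulus $\gg X^{-2\delta}$. Running it backwards gives
\[ R^j|c_j|\ll X^{4n\delta}\max_{1\le i\le2n}R^{j+i}|c_{j+i}|. \]
If the maximum is $\lesssim1$ and $1\le j\le j_0$, then $c_j$ is negligible. The nearby rational number is then $0$, and so $R^jc_j\lesssim1$. By downward induction $Rc_1\lesssim1$. This holds for each $\omega$, so $R|t_0(b-a)|\lesssim1$. But the pair is not bad, so
\[ R|t_0(b-a)|\ge R\varrho X^{-\delta}|\eta t_0|\gg X^{\ee/16-2\delta}. \]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hecke}]
The family $\FF(t_0)$ has size $T$, and $\FF^*$ has size $T'\le TN^{\ee/8}$. The first bound in (2) follows from Cauchy--Schwarz and Lemma~\ref{lem:classical}(1), since $h$ has two factors of length at least $N^{2/5}$.

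\subsubsection*{Type II$_b$}
We treat both families at once, by a three-factor argument of the kind used in~\cite{BHP01}. Divide the $f_i$ into three groups of lengths $N^{b_1}\ge N^{b_2}\ge N^{b_3}$, with $\sum b_i^2$ minimal. Then $N^{b_1-b_3}\le M_i$ for every $M_i>1$ in the first group. We seek $p_i\in[2,6]$ with
\[ \sum_i\frac1{p_i}=1,\qquad b_i\ge\frac25\cdot\frac4{p_i+2}. \]
If $b_1\ge2/5$, the first group contains at least three $M_i>1$. Then $b_3\ge2b_1/3\ge4/15$, and we take $(p_i)=(2,4,4)$. Otherwise all $b_i$ lie in $(1/5,2/5)$. The numbers $p_i=8/(5b_i)-2$ then lie in $(2,6)$, and $\sum1/p_i\ge15/14$ by convexity. We increase them within $[2,6]$ until the sum is $1$.

Each group contains a factor of length at least $X^c$, so by Lemma~\ref{lem:classical}(2) its Dirichlet polynomial is negligible for $|t|\ge\Delta$. Some $p_i$ is at least $3$. H\"older's inequality and Lemma~\ref{lem:classical}(3) therefore give the claim.

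\subsubsection*{The other types}
Consider first $\FF^*$. Apply Lemma~\ref{lem:classical}(4) to $f_1$ in type I, and to $f_1$ and $f_2$ otherwise. Let $M'$ be $M_1$ or $M_1M_2$ accordingly, so that $M'\ge TN^{\ee/4}$. The terms $O(|t|^{-n-1})$ contribute $\lesssim1/\Delta$. By H\"older's inequality and Lemma~\ref{lem:classical}(1), the rest is
\[ \ll X^{o(1)}\Big(\frac{T'}{M'}\Big)^{1/2}\Big(1+\frac{T'M'}N\Big)^{1/2}\ll X^{-c}. \]
This proves (1). It remains to prove (2) for type II$_a$. If $|\eta t_0|\le X^{\ee/16}/2$, then $\FF(t_0)\subset\FF^*$. Otherwise use Cauchy--Schwarz and Lemma~\ref{lem:quot}, noting that $f_3*\dots*f_J$ has length at least $N^{2/5}\ge T$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We begin with the prime number theorem in a window.

\begin{lemma}\label{lem:pnt}
For tame $q$ and any $b\in\OO$, the quantity $H^{-n}\sum_{x\equiv b\,(q)}f(x)w(x)$ is negligible.
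\end{lemma}

\begin{proof}
If $b$ is not prime to $q$, only $X^{o(1)}$ terms are nonzero. Otherwise choose $x_1\equiv b\pmod q$ with $|x_1-x_0|\lesssim1$, and put $\phi(y)=w(x_1\exp y)$. Then $\wh\phi(t)\ll_AT^{-1}(1+|\eta t|)^{-A}$. Let $\vartheta(y)=z^n\vartheta_0(zy)$, where $\vartheta_0$ is a fixed smooth probability density of compact support.

We first replace $\phi$ by $\phi*\vartheta$. The latter corresponds to an average of windows, so the decomposition of $f$ applies to both weights. By~\eqref{eq:inv}, the change for a piece $h$ is
\[ \ll_AH^n\int(1+|\eta t|)^{-A}\min(1,|t|/z)|D_h(\chi)|\dd\chi. \]
Put $\Delta=z^{1/(2n+2)}$. The range $|t|\le\Delta$ contributes $\lesssim\Delta^{n+1}/z$ to the integral. The rest of $\FF^*$ is covered by Proposition~\ref{prop:hecke}(1), and the complement of $\FF^*$ contributes negligibly if $A$ is large.

Now apply~\eqref{eq:inv} with $\phi*\vartheta$ to $f(\fa)W_1(\Nm\fa/N)$, where $W_1$ is a fixed smooth cutoff equal to $1$ near $1$. By the decay of $\wh\vartheta$, it is enough to show that
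\[ \sum_\fa f(\fa)\chi(\fa)W_1(\Nm\fa/N)\ll_ANz^{-A}\qquad(|t|\le z^2). \]
Put $m(s)=\int W_1(u/N)u^{s-1}\dd u$. By a contour shift in~\eqref{eq:zfr}, the contribution of $\Lambda$ is, up to an acceptable error, $m(1+iy)$ if $\chi$ is induced by $\Nm^{iy}$, and $-m(\beta+iy)$ if $\chi$ is induced by $\wt\chi\Nm^{iy}$, and $0$ otherwise. For $\Lambda^\sharp(1-\wt\chi\Nm^{\beta-1})$, Brun's sieve leads to smooth character sums of length $N^{1-o(1)}$ and conductor $X^{o(1)}$. These equal their polar terms up to a power saving. Summing the polar terms gives the same main terms as for $\Lambda$, by the normalisation of $\Lambda^\sharp$.
\end{proof}

We use two further facts from~\cite[Lemmas A.6, A.1 and B.14]{Leng}. First, for any tame $Q$, a tame nilsequence is up to a uniform error $1/Q$ a sum of tamely many tame nilsequences on the same nilmanifold, each having a frequency. Second, suppose that $\lambda\circ g$ is major on $w$ for each $\lambda$ in a list of horizontal characters with common kernel $G'$. (Tame multiples of the $\lambda\circ g$ then have tame smoothness norms.) Then $g=g_0g'g_1$, where $g'$ is a polynomial sequence in $G'$, the sequence $g_0$ has tame size and increments $\lesssim1/H$ on the window, and $g_1$ is tamely rational, with $g_1\Gamma$ of tame period.

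\begin{proof}[Proof of Proposition~\ref{prop:main}]
Take a counterexample with the least possible step $s\ge1$. We may assume that it has a frequency $\xi$.

\subsubsection*{The case $s\ge2$}
We lower the step as in~\cite{Leng,Kai,Ter}. Some piece correlates with $\Phi$, so Proposition~\ref{prop:I} gives a factorisation $g=g_0g'g_1$ in which $\xi$ vanishes on $G'_{(s)}$. Cut $w$ into smaller windows, on which $g_0$ may be replaced by a constant $a_0$. Split also into residue classes, on which $g_1\Gamma=a_1\Gamma$ with $a_1$ of tame size. On one such window and class, $f$ correlates with
\[ F\big(a_0a_1\cdot(a_1^{-1}g'(x)a_1)\Gamma\big). \]
Since $G'$ is normal, this is a tame nilsequence on $G'/(G'\cap\Gamma)$. It is invariant under $G'_{(s)}$, so it descends to a tame nilsequence of step less than $s$ (see~\cite[Lemma 3.10]{LSS}). Detecting the residue class by linear phases, we contradict the minimality of $s$.

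\subsubsection*{The case $s=1$}
Now we may take $\Phi=\e(P)$. If $P$ is major on $w$, then cutting into residue classes and smaller windows contradicts Lemma~\ref{lem:pnt}. So $P$ is not major along any subsequence, and neither is its sum with a rational linear form. By Proposition~\ref{prop:I}, no piece of type I or I$_2$ correlates with $\e(P)$, even on a residue class of tame modulus. Hence a piece of type II does, and Proposition~\ref{prop:II} gives $P=Z+P_0$. By Taylor's theorem
\[ P_0(x_0\exp y)=P_0(x_0)+\Tr(t_0y)+S(y/\eta), \]
where $|t_0|\le X^{O(1)}$, and $S$ and its gradient are $\lesssim1$ on bounded sets. Since $P$ is not major, $1/|\eta t_0|$ is negligible.

Let $q$ be the denominator of $Z$, and choose a class $b\pmod q$ on which $f$ correlates with $\e(P)$. As in Lemma~\ref{lem:pnt}, $b$ is prime to $q$. Some piece $h$, necessarily of type II, correlates with $\e(P)$ on this class, where $\e(Z)$ is constant. Passing to a smaller window we may replace $S$ by a constant. This changes $\eta$ and $T$ only by tame factors, which affects none of the estimates in Section~\ref{sec:hecke}. Then~\eqref{eq:inv} gives
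\[ \int(1+|\eta(t-t_0)|)^{-n-1}|D_h(\chi)|\dd\chi\gtrsim1. \]
Put $\Delta=|\eta t_0|/3$, and cover all characters by families $\FF(t_0+j/\eta)$, with $j$ in a fixed lattice. If $|j|\le\Delta$, then $|t|\ge\Delta$ throughout the family, and the integral of $|D_h|$ over it is negligible by Proposition~\ref{prop:hecke}(2). By the first bound there, the other $j$ contribute $\lesssim1/\Delta$ in total. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\|\Lambda-\Lambda^\sharp\|_{U^k(B)}\ge\LL^{-A}$ along a sequence $X\to\infty$.

We first remove the term with $\wt\chi$, as in~\cite{TT,Kai}. Let $\ff$ be its conductor. Siegel's theorem for Hecke characters~\cite{Fog63} gives $1-\beta\gg_\delta\Nm\ff^{-\delta}$ for all $\delta>0$, so $\Nm\ff$ exceeds every fixed power of $\LL$. We have $\wt\chi((x))\Nm x^{\beta-1}=\chi_\ff(x)u(x)$, where $\chi_\ff$ is a primitive real character of $(\OO/\ff)^\times$ and $|u|\le1$. The function $u$ is constant up to $O(\LL^{-C})$ on any box of side $\asymp H\LL^{-2C}$ on which all $|\sigma x|\ge H\LL^{-C}$. Such boxes $B'$ tile all but a proportion $O(\LL^{-C})$ of $B$. Taking $C$ large, we see that it suffices to bound $\|\Lambda^\sharp\chi_\ff\|_{U^k(B')}$ by an arbitrary negative power of $\LL$.

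Expand the $2^k$-th power of this norm, split $(x,\mathbf h)$ into classes modulo $\Nm\ff$, and apply Brun's sieve to the other primes. Up to $O(1/z)$ we obtain a product of local factors. Apart from a bounded part above $2$, the ideal $\ff$ is squarefree. For odd $\fp\mid\ff$, Weil's bound shows that the quadratic character of $\prod_\omega(x+\omega\cdot\mathbf h)$ modulo $\fp$ has mean $O(\Nm\fp^{-1/2})$. So the product is $\ll\LL^{O(1)}\Nm\ff^{-1/3}$, as required.

It follows that $\|f\|_{U^k(B)}\gg\LL^{-A}$, and we have $f\ll\LL$. The map $x_0+y\mapsto\sum_iy_i(2H)^{i-1}$ identifies $B$ with a subset of an interval of length $O(H^n)$, and it preserves additive parallelepipeds in both directions. The inverse theorem of Leng, Sah and Sawhney~\cite[Theorem 1.2]{LSS} states that a $1$-bounded function on an interval with $U^k$ norm at least $\delta$ has mean at least $1/Q$ against a nilsequence of degree $k-1$ and dimension $(\log(1/\delta))^{O(1)}$, whose complexity and Lipschitz norm are at most $Q=\exp((\log(1/\delta))^{O(1)})$. Taking $\delta=\LL^{-A-2}$, we get a tame nilsequence $\Phi$ on $\OO$ with $|\sum_{x\in B}f(x)\Phi(x)|\gtrsim H^n$.

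Finally take a smooth partition of unity at scale $H/Q^2$, for a sufficiently large tame $Q$. The parts that meet the boundary of $B$, or the set where some $|\sigma x|\le H/Q$, cover $O(H^n/Q)$ points of $B$ and may be discarded. The other parts inside $B$ are windows, and on one of them $f$ correlates with $\Phi$. This contradicts Proposition~\ref{prop:main}.
\end{proof}

\section{Application to linear patterns of prime elements}\label{sec:app}

The deduction of Theorem~\ref{thm:linear} follows~\cite{GT10,Leng,Kai}. No majorant is needed, because Theorem~\ref{thm:main} saves any power of $\LL$.

\subsubsection*{Replacing $\Lambda$ by $\Lambda^\sharp$}
Each $\psi_i$ maps $[-2H,2H]^d$ into a cube $B_i$ of side $\asymp H$. Theorem~\ref{thm:main} applies to these cubes after we enlarge $X$ by a constant factor and decrease $\theta$ slightly. By telescoping, it suffices to bound
\[ \sum_{y\in\Omega\cap\Z^d}\prod_jF_j(\psi_j(y)), \]
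where $F_j\ll\LL$ is supported on $B_j$ and $F_i=(\Lambda-\Lambda^\sharp)1_{B_i}$ for one $i$. Translate the $F_j$ to remove the constant terms, and work modulo a prime $q\asymp H$ large enough to prevent wraparound. Smoothing $1_\Omega$ at scale $H\LL^{-A-t}$ and expanding it in a Fourier series, we may replace it by an additive character, at the cost of a factor $\LL^{O(1)}$.

By hypothesis there are a fixed positive integer $m$ and homomorphisms $\iota_j\colon\OO\to\ker\dot\psi_j$, for $j\ne i$, such that $\dot\psi_i\circ\iota_j$ is multiplication by $m$. Let $\iota_i$ be a copy of one of them. Replace $y$ by $y+\sum_j\iota_j(u_j)$ and average over $u_j\in\OO/q\OO$. For $j\ne i$ the factor $F_j$ does not depend on $u_j$, and the character splits into functions of single $u_j$. The factor $F_i$ is evaluated at $\dot\psi_i(y)+m\sum_ju_j$. So $t$ applications of Cauchy--Schwarz bound the sum by $\LL^{O(1)}H^d\|\Lambda-\Lambda^\sharp\|_{U^t(B_i)}$, which is acceptable by Theorem~\ref{thm:main}.

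\subsubsection*{The main term}
Brun's sieve gives
\[ \sum_{y\in\Omega\cap\Z^d}\prod_i\Lambda^\sharp(\psi_i(y))=\frac{\vol\Omega}{\kappa^t}\prod_{p\le z}\beta_p+O(H^d/z). \]
For all but boundedly many $p$, each pair $(\psi_i,\psi_j)$ with $i\ne j$ maps onto $(\OO/p\OO)^2$. The events $\fp\mid\psi_i(y)$ with $\fp\mid p$ are then pairwise independent, so $\beta_p=1+O(p^{-2})$ uniformly in the constant terms. Completing the product proves Theorem~\ref{thm:linear}.

\subsubsection*{Proof of Corollary~\ref{cor}}
For (1), take the forms $x_1$, $x_2$ and $\nu-x_1-x_2$, with $x_1,x_2$ in a small cube around $\nu/3$. Every element of a field with at least three elements is a sum of three nonzero elements, and so is $1\in\mathbb F_2$. Hence all $\beta_p$ are positive. For (2) we may assume $t\ge2$. Take the forms $a'+b'v_i$; the class $(a',b')=(1,0)$ shows that $\beta_p>0$. In both cases $\prod_p\beta_p\gg1$, and we apply Theorem~\ref{thm:linear} with a slightly smaller $\theta$.

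Only $X^{n/2+o(1)}$ elements with $|x|\ll X$ generate a proper power of a prime ideal. They contribute $O(H^{d-n}X^{n/2+o(1)})=o(H^d)$. The terms with $b'=0$ also contribute $o(H^d)$, and the corollary follows. \qed

\begin{thebibliography}{99}

\bibitem{BHP01}
R.~C. Baker, G.~Harman, and J.~Pintz.
The difference between consecutive primes. II.
{\em Proc. London Math. Soc. (3)}, 83:532--562, 2001.

\bibitem{Col90a}
M.~D. Coleman.
The distribution of points at which binary quadratic forms are prime.
{\em Proc. London Math. Soc. (3)}, 61:433--456, 1990.

\bibitem{Col90b}
M.~D. Coleman.
A zero-free region for the Hecke $L$-functions.
{\em Mathematika}, 37:287--304, 1990.

\bibitem{Col92}
M.~D. Coleman.
The distribution of points at which norm-forms are prime.
{\em J. Number Theory}, 41:359--378, 1992.

\bibitem{Duk89}
W.~Duke.
Some problems in multidimensional analytic number theory.
{\em Acta Arith.}, 52:203--228, 1989.

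\bibitem{Fog63}
E.~Fogels.
\"Uber die Ausnahmenullstelle der Heckeschen $L$-Funktionen.
{\em Acta Arith.}, 8:307--309, 1963.

\bibitem{GT10}
B.~Green and T.~Tao.
Linear equations in primes.
{\em Ann. of Math. (2)}, 171:1753--1850, 2010.

\bibitem{GT12m}
B.~Green and T.~Tao.
The M\"obius function is strongly orthogonal to nilsequences.
{\em Ann. of Math. (2)}, 175:541--566, 2012.

\bibitem{GT12}
B.~Green and T.~Tao.
The quantitative behaviour of polynomial orbits on nilmanifolds.
{\em Ann. of Math. (2)}, 175:465--540, 2012.

\bibitem{GTZ12}
B.~Green, T.~Tao, and T.~Ziegler.
An inverse theorem for the Gowers $U^{s+1}[N]$-norm.
{\em Ann. of Math. (2)}, 176:1231--1372, 2012.

\bibitem{GM}
L.~Guth and J.~Maynard.
New large value estimates for Dirichlet polynomials, arXiv:2405.20552.

\bibitem{HB82}
D.~R. Heath-Brown.
Prime numbers in short intervals and a generalized Vaughan identity.
{\em Canad. J. Math.}, 34:1365--1377, 1982.

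\bibitem{Hux72}
M.~N. Huxley.
On the difference between consecutive primes.
{\em Invent. Math.}, 15:164--170, 1972.

\bibitem{IK04}
H.~Iwaniec and E.~Kowalski.
{\em Analytic number theory}.
American Mathematical Society, Providence, RI, 2004.

\bibitem{Kai}
W.~Kai.
Linear patterns of prime elements in number fields, arXiv:2306.16983.

\bibitem{KMMSY}
W.~Kai, M.~Mimura, A.~Munemasa, S.~Seki, and K.~Yoshino.
Constellations in prime elements of number fields, arXiv:2012.15669.

\bibitem{Lan89}
B.~Landreau.
A new proof of a theorem of van der Corput.
{\em Bull. London Math. Soc.}, 21:366--368, 1989.

\bibitem{Leng}
J.~Leng.
Efficient equidistribution of nilsequences, arXiv:2312.10772.

\bibitem{LSS}
J.~Leng, A.~Sah, and M.~Sawhney.
Quasipolynomial bounds on the inverse theorem for the Gowers $U^{s+1}[N]$-norm, arXiv:2402.17994.

\bibitem{MPPTW}
K.~Matom\"aki, M.~Pandey, J.~Pliego, J.~Ter\"av\"ainen, and M.~Wang.
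Higher order uniformity of the primes and cancellation of the M\"obius function in shorter intervals, arXiv:2610.09567.

\bibitem{MS}
K.~Matom\"aki and X.~Shao.
Discorrelation between primes in short intervals and polynomial phases.
{\em Int. Math. Res. Not. IMRN}, (16):12330--12355, 2021.

\bibitem{MSTT}
K.~Matom\"aki, X.~Shao, T.~Tao, and J.~Ter\"av\"ainen.
Higher uniformity of arithmetic functions in short intervals I. All intervals.
{\em Forum Math. Pi}, 11:e29, 2023.

\bibitem{Mit56}
T.~Mitsui.
Generalized prime number theorem.
{\em Jpn. J. Math.}, 26:1--42, 1956.

\bibitem{Mit60}
T.~Mitsui.
On the Goldbach problem in an algebraic number field. I, II.
{\em J. Math. Soc. Japan}, 12:290--372, 1960.

\bibitem{Tao06}
T.~Tao.
The Gaussian primes contain arbitrarily shaped constellations.
{\em J. Anal. Math.}, 99:109--176, 2006.

\bibitem{TT}
T.~Tao and J.~Ter\"av\"ainen.
Quantitative bounds for Gowers uniformity of the M\"obius and von Mangoldt functions, arXiv:2107.02158.

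\bibitem{Ter}
J.~Ter\"av\"ainen.
Quantitative Gowers uniformity of the primes in intervals of length $X^{5/8+\varepsilon}$, arXiv:2610.03707.

\bibitem{Zha91}
T.~Zhan.
On the representation of large odd integer as a sum of three almost equal primes.
{\em Acta Math. Sinica (N.S.)}, 7:259--272, 1991.

\end{thebibliography}

\end{document}
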